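# Heavy anchors: a short proof that single-attribute generalization is hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Eppstein, Goodrich and Lueker proved that min-max generalization of unordered labels, zip codes and GPS coordinates has no polynomial-time approximation scheme unless P = NP. We give a short proof that uses no crossover gadgets and no earlier hardness result for a planar problem. It also raises the hardness factor for unary weights from 4/3 to 2 − ε in all three problems. We add a two-paragraph proof of their (1+ε)(Opt + k) guarantee for min-max bin covering.

## 1. Problems and results

An instance consists of finitely many objects with nonnegative integer weights and an integer threshold k ≥ 1. The total weight is at least k. A *solution* partitions the objects into classes of weight at least k. Its *cost* is the largest class weight, and Opt is the minimum cost. There are three versions.

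- **Bin** (unordered labels, or min-max bin covering). The classes are arbitrary.
- **Zip.** The objects are the vertices of a connected planar graph. Each class must induce a connected subgraph.
- **GPS.** The objects are points in the plane. The classes come from a partition of the plane into axis-parallel rectangles, possibly unbounded.

A weight counts database records, so listing the records amounts to writing the weights in unary.

### Previous results

The main result of Du, Eppstein, Goodrich and Lueker is the following [7, Theorems 3–6].

> All three problems are strongly NP-hard. Unless P = NP, no polynomial-time algorithm has approximation ratio better than 1.33 for Zip, even on cubic planar graphs, or better than 1.33 for GPS. For Bin, none has ratio better than 4/3 with unary weights, or better than 2 with binary weights.

Their two geometric proofs draw an instance of 3-dimensional matching in the plane. Each uses its own gadgets for triples, wires, fan-out and crossings.

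One can instead start from known planar problems: partition into connected triples (Dyer and Frieze [8]) or tiling by straight trominoes (Beauquier et al. [3], recently simplified in [14]). This moves the gadgets and the treatment of crossings into the cited proofs, and again gives the factor 4/3. I know of no better lower bound for unary weights.

Du et al. also give algorithms. Their ratios are 4 and 3 for Zip on 3-connected and 4-connected graphs respectively, and 5 for GPS. For Bin they achieve cost (1+ε)(Opt + k) by enumerating bin configurations, in polynomial time whose degree depends on ε [7, Theorem 10]. Berman and Raskhodnikova [4] later obtained ratios 2 for Bin, 3 for arbitrary graphs and 4 for rectangles.

### What is new

**Theorem 1.** Fix a rational ε ∈ (0,1). For each of Bin, Zip and GPS, with weights in unary, it is NP-hard to distinguish

$$\mathrm{Opt}=k \qquad\text{from}\qquad \mathrm{Opt}\ge(2-\varepsilon)k .$$

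For Zip this holds on 3-connected cubic planar graphs. Hence, unless P = NP, none of these problems has a polynomial-time approximation with a constant ratio below 2. This last conclusion also holds for Zip on cubic planar graphs with all weights equal to 1.

Theorem 1 implies every assertion of the quoted result. For Bin the constant 2 is optimal.

The proof uses two textbook NP-complete problems [9].

- **3-Partition**, which [7] also uses. Given integers B and a₁, …, a₃ₘ in unary, with B/4 < aᵢ < B/2 and Σaᵢ = mB, can the aᵢ be split into m groups of sum B?
- **Exact Cover.** Given S₁, …, Sₘ ⊆ {1, …, n}, does some subfamily contain each element exactly once?

Section 6 proves the following strengthening of [7, Theorem 10].

**Theorem 2.** For Bin with binary weights and rational ε > 0, a solution of cost at most Opt + (1+ε)k can be found in time polynomial in the input length and 1/ε.

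The geometric reductions of [7] produce instances with k = 3, whereas our k grows with the instance. Their theorem statements do not fix k, and I do not reprove that refinement.

**Borrowed ideas.** Padding with large items is standard in reductions from 3-Partition. Lemma 4 is a discrete relative of routing curves through prescribed points, as in Pach and Wenger [15]. Lemma 5 uses the observation that all-or-nothing flows of different sizes can cross at a vertex, found in [6] and [11]. Theorem 2 combines Next Fit [1] with the usual trimming of subset sums [10].

## 2. Anchors

One counting argument supplies the gap in all three problems.

**Lemma 3.** Suppose the total weight is Nk, and N of the objects, called *anchors*, each weigh at least (1 − ε/2)k. In any solution of cost less than (2 − ε)k, every class has weight exactly k and contains exactly one anchor.

*Proof.* No two anchors share a class, so there are at least N classes. Each weighs at least k, and together they weigh Nk. So there are exactly N classes, each of weight k. ∎

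## 3. Unordered labels

Given an instance of 3-Partition, let k = ⌈2B/ε⌉. Take objects of weights a₁, …, a₃ₘ, together with m anchors of weight k − B ≥ (1 − ε/2)k. The total weight is mk.

If a 3-partition exists, adding one anchor to each group gives Opt = k. Conversely, if Opt < (2 − ε)k, then by Lemma 3 deleting the anchors from an optimal solution leaves m groups of sum B. This proves Theorem 1 for Bin. ∎

## 4. Zip codes

We build a planar graph in which the connectivity requirement imposes no restriction.

**Lemma 4.** For n ≥ 2 one can construct, in time polynomial in n, a 3-connected cubic planar graph G with distinct vertices t₁, …, tₙ and the following property. Every colouring of t₁, …, tₙ extends to all of G, without new colours, so that each colour class is connected.

*Proof.* Start with the cylindrical grid on {0, …, 2n²} × ℤ/2nℤ. Think of it as a combination lock whose rings, numbered 0, …, 2n², are cycles of length 2n. Put tᵢ = (2ni, 0).

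At most n colours are in use. Divide ring 0 into one arc of each colour, with at least two vertices in every arc. Colour each later ring like the preceding one, turned by zero steps or one step. An arc with at least two vertices overlaps its one-step shift, so every colour class is connected.

There are 2n opportunities to turn between ring 2n(i−1) and ring 2ni. We can therefore reach any rotation at ring 2ni, and we choose one that gives tᵢ its prescribed colour.

To make the graph cubic, replace each vertex of degree d by a d-cycle, attaching its edges in their cyclic order. The cycle inherits the vertex's colour, and any one vertex of the cycle replacing tᵢ becomes the new tᵢ. Colour classes remain connected.

The cylindrical grid is the graph of a convex polytope: place its rings on parallels of a sphere. Our replacement cuts off that polytope's corners. So G is also the graph of a convex polytope, and is planar and 3-connected. ∎

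Given a Bin instance with weights x₁, …, xₙ, put weight xᵢ on tᵢ and weight 0 on all other vertices of G. Every Zip solution restricts to a Bin solution of the same cost. By Lemma 4, every Bin solution extends to a Zip solution of the same cost. The optima are equal, so the gap of Section 3 holds for Zip. ∎

**Unit weights.** Zero weights are allowed in [7], but they are easy to remove. In the instances of Section 3 we have 1 ≤ xᵢ < k. Let E = |V(G)| + 2n and Q = 2⌈E/ε⌉.

For each i, take a prism (a cycle times an edge) with Qxᵢ vertices. Subdivide one edge of the prism and one edge of G at tᵢ, and join the two new vertices by a bridge. The resulting graph is cubic and planar. Give all vertices weight 1, use the threshold Qk, and call the optimum Opt′.

A subdivided prism has Qxᵢ + 1 < Qk vertices. Any class that meets it must therefore contain both ends of its bridge, so the whole prism lies in one class. Thus each class has QX + r vertices, where X is the sum of the xᵢ over its prisms and 0 ≤ r ≤ E < Q. Feasibility forces X ≥ k, and so Opt′ ≥ Q·Opt.

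Conversely, extend an optimal Bin solution by Lemma 4, and put the vertices added for tᵢ in the class of tᵢ. This gives Opt′ ≤ Q·Opt + E ≤ (1+ε)Q·Opt. The gap is therefore at least (2−ε)/(1+ε), which tends to 2 as ε tends to 0. ∎

## 5. GPS coordinates

We express Exact Cover as a flow problem on a rectangular grid, and then place weighted points on that grid.

### 5.1 A flow on the grid

Given S₁, …, Sₘ ⊆ {1, …, n}, with m, n ≥ 1, take the grid with vertices (j, i), where −n ≤ j ≤ n and 0 ≤ i ≤ m. Direct horizontal edges to the left. Direct vertical edges upward if j ≥ 0 and downward if j < 0.

For s ∈ Sᵢ, the *route* P(s, i) runs from (s, 0) up to (s, i), left to (−s, i), and down to (−s, 0). Define capacities c and supplies σ as follows.

- A vertical edge in column j has capacity |j|.
- The capacity of a horizontal edge in row i is the sum of those s ∈ Sᵢ for which P(s, i) uses it. In row 0 it is zero.
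- The supply is σ(j, 0) = j, and σ = 0 elsewhere.

A *flow* assigns to each edge a value f(e) ∈ {0, c(e)}, so that outflow minus inflow equals σ(v) at every vertex v.

**Lemma 5.** A flow exists if and only if an exact cover exists.

*Proof.* Given an exact cover, send s units along P(s, i) for every chosen Sᵢ and every s ∈ Sᵢ. A vertical edge in column ±s lies on at most one of these routes, so it carries 0 or s. A horizontal edge is full if its row is chosen and empty otherwise. This is a flow.

Conversely, take a flow and fix a row i ≥ 1. For 1 ≤ j ≤ n, the edge from (j, i) to (j−1, i) has capacity

$$c_j=\sum_{s\in S_i,\ s\ge j}s .$$

Let fⱼ be its flow, and put cₙ₊₁ = fₙ₊₁ = 0. At (j, i), one vertical edge enters and at most one leaves, each carrying 0 or j. Hence |fⱼ − fⱼ₊₁| ≤ j.

If cⱼ₊₁ > 0, then cⱼ ≥ cⱼ₊₁ > j. The two horizontal edges at (j, i) must then be both full or both empty. Consequently there is a single zᵢ ∈ {0,1} with fⱼ = zᵢcⱼ for all j. The net horizontal outflow at (j, i) is therefore j·zᵢ if j ∈ Sᵢ, and 0 otherwise.

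Now add the conservation equations over all vertices of column j ≥ 1. The vertical edges cancel, leaving

$$j\sum_{i:\ j\in S_i} z_i=j .$$

So the sets with zᵢ = 1 form an exact cover. ∎

### 5.2 The points

Let d(v) be the total capacity of the edges leaving v, minus σ(v). The supplies sum to zero, so Σᵥ d(v) = Σₑ c(e) > 0. Put D = maxᵥ d(v) and k = ⌈2D/ε⌉. Call (j, i) *even* or *odd* according to the parity of i + j. Place:

- an anchor of weight k − d(v) at each grid vertex v;
- an anchor of weight k at the centre of each grid cell;
- a *token* of weight c(e) on each edge e, at distance 1/4 from its odd end if e is horizontal, and at distance 1/4 from its even end if e is vertical.

There are O(mn) points, each of weight O(n²/ε). Tokens of weight zero are only a notational convenience and may be omitted from the input. Every anchor weighs at least (1 − ε/2)k, and the total weight is k times the number of anchors. Thus Lemma 3 applies.

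Suppose each token is assigned to one end of its edge. Put f(e) = c(e) if it goes to the head, and f(e) = 0 if it goes to the tail. The anchor at v and the tokens assigned to v then weigh

$$k+\sigma(v)-\mathrm{outflow}(v)+\mathrm{inflow}(v). \tag{1}$$

These weights all equal k exactly when f is a flow.

### 5.3 A cheap solution gives a flow

Suppose a solution has cost less than (2 − ε)k. By Lemma 3, every rectangle has weight k and contains exactly one anchor. A centre anchor already weighs k, so each token of positive weight shares its rectangle with a grid vertex v.

This v is an end of the token's edge. Indeed, suppose the token lies in row i and v lies in column j. The rectangle contains (j, i), and hence the segment from (j, i) to the token. That segment contains an end of the token's edge, which must be the rectangle's only anchor. Tokens on vertical edges are symmetric.

Assign the zero-weight tokens to either end. By (1), we obtain a flow.

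### 5.4 A flow gives a solution of cost k

By (1), it suffices to realize any assignment of tokens to ends by a partition into rectangles, with each centre anchor alone.

On each edge, mark a *cut* at distance 1/8 from the token, on the side away from its assigned end. The cut lies in the same open half of the edge as the token. Let Rᵥ be the rectangle around v whose sides pass through the cuts on the edges at v. If v has no edge in some direction, let Rᵥ be unbounded in that direction. Then Rᵥ contains v and the tokens assigned to v.

Consider one cell. After a translation and possibly a reflection, it is [0,1]² with (0,0) even. Its four cuts are (a, 0), (1, b), (a′, 1) and (0, b′). The placement of the tokens gives

$$a'<\tfrac12<a,\qquad b'<\tfrac12<b .$$

Only the rectangles of its four corners meet the cell, and they meet it in

$$[0,a]\times[0,b'],\quad [a,1]\times[0,b],\quad [a',1]\times[b,1],\quad [0,a']\times[b',1].$$

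```
 (0,1)   a'          (1,1)
   +-----+-------------+
   |     |             |
   |     +-------+-----+ b
   |     |   *   |     |
b' +-----+-------+     |
   |             |     |
   +-------------+-----+
 (0,0)           a   (1,0)
```

These four pieces form a pinwheel. Its hole [a′, a] × [b′, b] contains the centre anchor, and we give it to that anchor. Outside the grid, the unbounded rectangles form adjacent half-strips and four corner quadrants.

We have thus tiled the plane, and making the rectangles half-open gives a partition. No input point is on a boundary, since point coordinates are multiples of 1/4 and all sides lie at odd multiples of 1/8. For an assignment that comes from a flow, every rectangle weighs exactly k.

By Lemma 5, Opt = k if an exact cover exists, and Opt ≥ (2 − ε)k otherwise. This completes the proof of Theorem 1. ∎

## 6. The upper bounds

### Proof of Theorem 2

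Write w(A) for the weight of a set A, and note that Opt is at least k and at least every single weight. It suffices to find **one** set R with

$$k\le w(R)\le \mathrm{Opt}+\varepsilon k .$$

Indeed, set R aside and give each remaining object of weight at least k its own class. Add the other objects one at a time to a current class, closing it as soon as its weight reaches k. These closed classes weigh less than 2k. The leftover objects weigh at most k − 1 in total, and we add them to R. The cost is at most Opt + (1+ε)k.

If some object weighs at least k, it can serve as R. Otherwise, with n objects, put δ = εk/n and start with the list {∅}. For i = 1, …, n, add A ∪ {i} to the list for each listed A, and then keep only one heaviest set in each weight interval [tδ, (t+1)δ), t ∈ ℤ. All sets weigh less than nk, so at most ⌈n²/ε⌉ survive each step. Each step replaces a set by one at least as heavy and less than δ heavier. By induction, for every A ⊆ {1, …, i}, the list after step i contains a set with weight in [w(A), w(A) + iδ]. Apply this with i = n to any class A of an optimal solution. It shows that the lightest listed set of weight at least k can serve as R. ∎

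With unary weights we may take ε = 1/k. The leftover weighs at most k − 1, so the cost is at most Opt + k ≤ 2·Opt. Thus Theorem 1 is tight for Bin, as also follows from [4].

### The geometric algorithms

Theorems 3 and 4 of [7] also state upper bounds. Their arguments are already short, and I include them only for completeness.

**Zip.** Take a spanning tree of maximum degree Δ. Delete edges for as long as all components can be kept at weight at least k. In a final component, every edge has a side of weight less than k; direct the edge away from such a side. The component has a sink v. It consists of v and at most Δ branches of weight less than k, so it weighs at most (Δ+1)·Opt.

Every 3-connected planar graph has a spanning tree with Δ ≤ 3 [2], and every 4-connected planar graph has a Hamiltonian path [13]. Both can be found in polynomial time [12, 5]. This gives the ratios 4 and 3.

**GPS.** Starting from the whole plane, split rectangles by axis-parallel lines for as long as both parts can be kept at weight at least k. In a final rectangle, let x₀ be least such that the points with x ≤ x₀ weigh at least k. The points with x < x₀ weigh less than k. So do those with x > x₀, since no split is possible. Define y₀ likewise. These four sets cover every point except (x₀, y₀), so the rectangle weighs at most 4k + Opt ≤ 5·Opt.

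## References

1. S. F. Assmann, D. S. Johnson, D. J. Kleitman, J. Y.-T. Leung. On a dual version of the one-dimensional bin packing problem. *J. Algorithms* 5 (1984).
2. D. Barnette. Trees in polyhedral graphs. *Canad. J. Math.* 18 (1966).
3. D. Beauquier, M. Nivat, E. Rémila, M. Robson. Tiling figures of the plane with two bars. *Comput. Geom.* 5 (1995).
4. P. Berman, S. Raskhodnikova. Approximation algorithms for min-max generalization problems. *ACM Trans. Algorithms* 11 (2014).
5. N. Chiba, T. Nishizeki. The Hamiltonian cycle problem is linear-time solvable for 4-connected planar graphs. *J. Algorithms* 10 (1989).
6. W. Didimo, G. Liotta, M. Patrignani. HV-planarity: algorithms and complexity. *J. Comput. Syst. Sci.* 99 (2019).
7. W. Du, D. Eppstein, M. T. Goodrich, G. S. Lueker. On the approximability of geometric and geographic generalization and the min-max bin covering problem. WADS 2009. Theorem numbers refer to the full version, arXiv:0904.3756.
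8. M. E. Dyer, A. M. Frieze. On the complexity of partitioning graphs into connected subgraphs. *Discrete Appl. Math.* 10 (1985).
9. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
10. O. H. Ibarra, C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *J. ACM* 22 (1975).
11. B. M. P. Jansen, L. Khazaliya, P. Kindermann, G. Liotta, F. Montecchiani, K. Simonov. Upward and orthogonal planarity are W[1]-hard parameterized by treewidth. arXiv:2309.01264 (2023).
12. W.-B. Strothmann. *Bounded Degree Spanning Trees.* PhD thesis, Universität Paderborn, 1997.
13. W. T. Tutte. A theorem on planar graphs. *Trans. Amer. Math. Soc.* 82 (1956).
14. MIT Hardness Group, Z. Abel, E. D. Demaine, J. Diomidova, J. Li, Z. Zhou. Planar graph orientation frameworks, applied to KPlumber and polyomino tiling. arXiv:2603.03488 (2026).
15. J. Pach, R. Wenger. Embedding planar graphs at fixed vertex locations. *Graphs Combin.* 17 (2001).
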